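# Inference for the Wasserstein distance between mixing measures with a growing number of topics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence intervals for the Wasserstein distance between two mixing measures in a topic model are available when the number of topics $K$ is fixed. When $K$ grows, the worst-case error from $N$ observations is $\sqrt{K/N}$ up to logarithms, and root-$N$ inference is impossible. We show that a small perturbation removes this obstruction. Let the mixture weights be a Dirichlet perturbation, of random strength, of arbitrary unknown weights. We construct a data-driven interval whose coverage, averaged over the perturbation, is asymptotically valid for *every* bounded functional when $K\log^2N=o(N)$. For every convex Lipschitz functional, and hence for the Wasserstein distance under any bounded ground metric, its length is at most of order $N^{-1/2}+K^2/N^2$. Root-$N$ inference therefore extends to $K\asymp N^{3/4}$, whereas the plug-in estimator can fail beyond $K\asymp N^{1/2}$. A matching lower bound shows that the rate, and the exponent $3/4$, are optimal over the class of convex Lipschitz functionals.

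## 1 Introduction

This paper concerns confidence intervals for the Wasserstein distance between two mixing measures whose number of atoms increases with the sample size.

Bing, Bunea and Niles-Weed [4] showed that this distance is the largest jointly convex extension of a metric on the mixture components. They also gave confidence intervals for it in topic models with a fixed number $K$ of topics. As in the earlier theory on finite spaces [22], the intervals come from a limit law for the weights and a directional delta method.

The restriction on $K$ is not merely technical. For ground metrics of bounded aspect ratio, no estimator has worst-case error of smaller order than $\sqrt{K/N}/\log K$ [4, Appendix C]; see also [14]. The cause is that the distance is not differentiable, which also makes the ordinary bootstrap inconsistent [7, 9]. The hard instances, however, place many weights very precisely near points of non-differentiability. This raises two questions.

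(i) If the weights are not tuned so finely, can one obtain valid intervals for growing $K$ and an arbitrary ground metric, with no limit law and no known prior?

(ii) How large can $K$ be before root-$N$ accuracy is lost?

We answer the first question for all bounded functionals. We answer the second for the class of convex Lipschitz functionals, which contains every Wasserstein distance with ground metric bounded by one.

## 2 Our contributions

### 2.1 Background on topic models

A topic model has topics $A_1,\dots,A_K$ in the probability simplex $\Delta_p$. The words of a document with weights $\alpha\in\Delta_K$ are independent draws from $\sum_k\alpha_kA_k$. For a metric $d\le1$ on $\Delta_p$, the distance between the mixing measures of two documents is
$$W(\alpha,\alpha';d)=\min_{\Pi}\sum_{k,l}\Pi_{kl}\,d(A_k,A_l),$$
where $\Pi$ ranges over the couplings of $\alpha$ and $\alpha'$.

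Under the anchor word assumption of [4], a document can be thinned to a sample of topic labels (Section 5.2). We therefore work mainly with independent observations
$$\mathrm{Multinomial}_K(N,\alpha),\qquad \mathrm{Multinomial}_K(N,\alpha').\tag{1}$$
This is also the standard model for optimal transport on a finite space.

Write $\theta=(\alpha,\alpha')$. Let $\mathcal F$ be the class of convex functions $F$ on $\Delta_K^2$ such that $|F(\theta)-F(\tilde\theta)|\le\|\theta-\tilde\theta\|_1$. It contains $W(\cdot,\cdot;d)$, every optimal transport cost with cost matrix in $[0,1]$, and every jointly convex metric dominated by the $\ell_1$ distance.

### 2.2 The Smoothed Regime

For $a\in\Delta_K$ and an integer $j\ge0$, let $Q_j(a,\cdot)$ be the law obtained by drawing $Y\sim\mathrm{Multinomial}_K(j,a)$ and then a $\mathrm{Dirichlet}(\mathbf 1+Y)$ vector. This is the Bernstein–Durrmeyer kernel [6].

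**Smoothed Regime.** *Let $4\le K\le M\le N/2$ be integers, put $\sigma=\sqrt{K/M}$, and let the centers $a,a'\in\Delta_K$ be arbitrary. Draw $J,J'$ independently and uniformly from $\{M+1,\dots,2M\}$. Then draw $\alpha\sim Q_J(a,\cdot)$ and $\alpha'\sim Q_{J'}(a',\cdot)$ independently. The data follow (1), and the target is $F(\alpha,\alpha')$.*

The number $\sigma$ measures the size of the perturbation: $\mathbb E\|\alpha-a\|_1\le3\sigma$, by Lemma 3 below. Our procedures use neither the centers nor $M$.

All guarantees are uniform over the centers and averaged over the perturbation, as in the smoothed analysis of algorithms [23]. They therefore persist when the centers are drawn from any unknown law. In that reading, the weights follow an unknown nonparametric mixture of Dirichlet distributions, and coverage is meant in the empirical Bayes sense [18].

### 2.3 Confidence intervals without a limit law

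From the data we draw new weights from a Dirichlet posterior, simulate new data from them, and repeat. In the Smoothed Regime this Markov chain is nearly stationary, *starting from the true parameter* (Proposition 1). Every estimation error along the chain is observable except the first. An online calibration rule, run backwards, turns the observable errors into a confidence radius.

Theorem 1 shows that this works for any estimator of any functional, provided the error is bounded. In model (1) it only requires $K\log^2N=o(\sigma^2N)$. The perturbation thus needs to exceed the sampling error $\sqrt{K/N}$ by little more than a logarithmic factor.

### 2.4 The threshold for root-$N$ inference

Theorem 2 shows that one step of bias correction estimates every $F\in\mathcal F$ at the rate
$$r_N=\frac1{\sqrt N}+\frac{K^2}{\sigma^3N^2}.$$
Theorem 3 shows that this is optimal for each fixed $\sigma$. For fixed $\sigma$, the situation over $\mathcal F$ is as follows.

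| Setting | Error | Root-$N$ range |
|---|---|---|
| Worst case, best estimator | $\sqrt{K/N}$, up to logarithms | $K=O(1)$ |
| Smoothed, plug-in | $N^{-1/2}+K/N$ | $K=O(N^{1/2})$ |
| Smoothed, best estimator | $N^{-1/2}+K^2/N^2$ | $K=O(N^{3/4})$ |

### 2.5 Relation to earlier work

Existing limit laws for transport costs concern a fixed discrete space [22, 24], impose entropy or smoothness conditions [13, 17], or are centered at the mean of the estimator [5]. We know of no earlier root-$N$ intervals for an arbitrary ground metric with $K\gg\sqrt N$.

Bootstrap chains were developed for bias reduction by Koltchinskii and Zhilova [15, 16]. For functionals with $s$ derivatives, their root-$N$ threshold is a dimension of order $N^{1-1/s}$. In the Smoothed Regime, convexity alone thus gives the threshold associated with four derivatives. Our point estimator is the usual bootstrap bias correction, with Dirichlet resampling in the spirit of [21]; its analysis is new.

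For a fixed model, bootstrap failure is often confined to an exceptional set of parameters [3, 20]. More recent bootstrap theory relies on stability of the statistic [2] or on approximate invariances of the data [12]. Our update rule is a multiplicative form of the quantile tracker of [1], which builds on [10]. The new ingredient is the near-stationarity that converts its long-run guarantee into coverage of a single unknown parameter.

Below, $c$ and $C$ are positive constants, absolute unless stated otherwise. All proofs are in the Appendix.

## 3 Calibration along a bootstrap chain

### 3.1 A general result

Consider any model $\{P_\theta\}$ and any Markov kernel $R$ from data to parameters. Let $\theta_0\sim\pi$ be the true parameter and $X_0\sim P_{\theta_0}$ the data. Generate
$$\theta_{j+1}\sim R(X_j,\cdot),\qquad X_{j+1}\sim P_{\theta_{j+1}},\qquad j\ge0,\tag{2}$$
and let $Q$ be the transition kernel of $(\theta_j)$. Only $\theta_0$ is unobserved.

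Fix a measurable functional $F$ and an estimator $T$, which may use the simulated variables. Define
$$T_j=T(X_j,\theta_{j+1},X_{j+1},\dots),\qquad S_j=|T_j-F(\theta_j)|,$$
and suppose that $S_j\le B$.

**Backward calibration.** Fix $\gamma\in(0,1)$, an integer $m\ge1$ and $q_*\in(0,B]$.

1. Draw $L$ uniformly from $\{0,\dots,m-1\}$ and set $q=q_*$.
2. For $j=L,L-1,\dots,1$, replace $q$ by $q\exp(\mathbb 1\{S_j>q\}-\gamma)$.
3. Call the result $\hat q$ and report $[T_0-\hat q,\,T_0+\hat q]$.

**Theorem 1.** *Suppose that $\mathrm{TV}(\pi Q,\pi)\le\epsilon$.*

*(a) The non-coverage probability satisfies*
$$\mathbb P(S_0>\hat q)\le\gamma+\frac{1+\log(B/q_*)}m+m\epsilon.$$

*(b) For every $0<\delta\le q_*$,*
$$\mathbb P(S_0>\hat q)\ge\gamma-\frac{1+\log(q_*/\delta)}m-m\epsilon-\mathbb P(S_0<\delta).$$

*(c) For every $\lambda\ge q_*$,*
$$\mathbb P(\hat q>e^2\lambda)\le\gamma^{-1}\{\mathbb P(S_0>\lambda)+m\epsilon\}.$$

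Parts (a) and (b) show that the level is nearly exact unless the error is degenerate. Part (c) shows that the radius inherits the rate of the estimator, which need not be known.

**Remark 1 (Other models).** For any initial law $\pi_0$, the average $r^{-1}\sum_{j<r}\pi_0Q^j$ satisfies the hypothesis with $\epsilon=1/r$. Theorem 1 thus has content in every model, including topic models without anchor words. Such a prior depends on $N$, whereas the prior of the Smoothed Regime does not.

### 3.2 Smoothed weights are nearly stationary

From now on $P_\theta$ is the model (1), and $R$ replaces each of the two count vectors $x$ by an independent $\mathrm{Dirichlet}(\mathbf 1+x)$ vector. Thus $Q=Q_N\otimes Q_N$.

**Proposition 1.** *The law $\pi$ of $\theta_0$ in the Smoothed Regime satisfies $\mathrm{TV}(\pi Q,\pi)\le12M/N$.*

## 4 Optimal estimation of convex functionals in the Smoothed Regime

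### 4.1 The plug-in estimator

Let $\hat\theta=X_0/N$. The vector $\theta_0$ has a density, so each $F\in\mathcal F$ is almost surely differentiable at $\theta_0$, relative to $\Delta_K^2$.

**Proposition 2.** *In the Smoothed Regime, every $F\in\mathcal F$ satisfies*
$$\mathbb E\big|F(\hat\theta)-F(\theta_0)-\langle\nabla F(\theta_0),\hat\theta-\theta_0\rangle\big|\le52M/N.$$
*If $M=K$, both centers are uniform, and $F$ is the Wasserstein distance for the $0$–$1$ metric, then $\mathbb E[F(\hat\theta)-F(\theta_0)]\ge cK/N$.*

For fixed $\sigma$ and $K=o(\sqrt N)$, the plug-in estimator is therefore asymptotically linear for every ground metric. When $K\gg\sqrt N$, its bias can dominate.

### 4.2 Upper bounds

With $(\theta_j)$ as in (2), define
$$\hat F=2F(\theta_1)-F(\theta_2).\tag{3}$$

**Theorem 2.** *In the Smoothed Regime, every $F\in\mathcal F$ satisfies*
$$\mathbb E|\hat F-F(\theta_0)|\le C\Big(\frac1{\sqrt N}+\frac{K^2}{\sigma^3N^2}\Big).$$

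The proof lifts the chain to the unit sphere of $\mathbb C^K$. There, a step is essentially a rotation about the unknown center together with a small outward move. The rotation changes any Lipschitz function by only $O(N^{-1/2})$. Along the outward direction, convexity makes the second difference of $F$ almost nonnegative, and near-stationarity makes its mean small. An almost nonnegative variable with small mean is small.

### 4.3 Lower bounds

Write $\mathbb P_{a,a'}$ for the law in the Smoothed Regime, and let
$$\mathcal R(K,M,N)=\sup_{F\in\mathcal F}\ \inf_T\ \sup_{a,a'}\ \mathbb E_{a,a'}|T-F(\theta_0)|.$$
The estimator $T$ may be randomized and may depend on $F$ and $M$.

**Theorem 3.** *For each $\Lambda\ge1$ there are constants $c,C,C_0>0$ with the following property. If $4\le K\le M\le\Lambda K$ and $N\ge C_0K$, then*
$$c\Big(\frac1{\sqrt N}+\frac{K^2}{N^2}\Big)\le\mathcal R(K,M,N)\le C\Big(\frac1{\sqrt N}+\frac{K^2}{N^2}\Big).$$
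*If also $K^4\ge C_0N^3$, then some $F\in\mathcal F$ satisfies*
$$\inf_T\sup_{a,a'}\mathbb P_{a,a'}\big(|T-F(\theta_0)|\ge cK^2/N^2\big)\ge1/7.\tag{4}$$

The hard functional is a sum of maximum likelihood decoding scores for random codes. Whatever the strength of the perturbation, one of the codes can be detected from the true weights but not from the data.

## 5 Data-driven inference for the Wasserstein distance

### 5.1 The confidence interval

Apply backward calibration to (3), with $q_*=N^{-1/2}$ and $m=\lceil\log^2N\rceil$. The scores are
$$S_j=|F(\theta_j)-2F(\theta_{j+1})+F(\theta_{j+2})|.$$
For the Wasserstein distance, the procedure solves at most $m+1$ transport problems.

**Theorem 4.** *Consider the Smoothed Regime, and put $\eta_N=K\log^2N/(\sigma^2N)$.*

*(a) For every measurable $F$ with $\sup F-\inf F\le4$,*
$$\mathbb P\big(|\hat F-F(\theta_0)|\le\hat q\big)\ge1-\gamma-C\Big(\frac1{\log N}+\eta_N\Big).$$

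*(b) For every $F\in\mathcal F$ and $t>0$,*
$$\mathbb P(\hat q>t\,r_N)\le\frac C\gamma\Big(\frac1t+\eta_N\Big).$$

*In particular, for fixed $\sigma$ and $K=O(N^{3/4})$, the interval for $W(\alpha,\alpha';d)$ has asymptotic coverage at least $1-\gamma$ and length $O_{\mathbb P}(N^{-1/2})$, uniformly over the centers and over all ground metrics $d\le1$.*

This length cannot be improved over $\mathcal F$. For the functional in (4), any interval with coverage $0.95$ at all centers has, at some pair of centers, length at least $cK^2/N^2$ with probability at least $0.09$.

### 5.2 Topic models with estimated topics

An anchor word of topic $k$ has positive probability under $A_k$ and zero probability under the other topics. Let $\omega_k$ be the total $A_k$-probability of these words, and assume that $\omega=\min_k\omega_k>0$. Suppose that both documents contain at least $2N/\omega$ words.

Let $\hat A$ and the estimated anchor sets be independent of the two documents and their weights. Let $\hat\omega_k$, $\hat\omega$ and $\hat d_{kl}=d(\hat A_k,\hat A_l)$ be the resulting estimates. Keep each occurrence of an anchor word of topic $k$ with probability $\hat\omega/\hat\omega_k$, and record the first $N$ labels kept in each document. If there are fewer, complete the sample arbitrarily.

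**Corollary 1.** *Let $\delta\le\min(1/10,N^{-1/2})$. Suppose that, with probability at least $1-\epsilon_A$, the anchor sets are identified correctly and*
$$|\hat\omega_k/\omega_k-1|\le\delta,\qquad|\hat d_{kl}-d(A_k,A_l)|\le\delta\qquad\text{for all }k,l.$$
*Compute the interval from the recorded labels with $F=W(\cdot,\cdot;\hat d)$, and add $N^{-1/2}$ to its radius. Then both bounds of Theorem 4 hold for the target $W(\alpha,\alpha';d)$, up to an additional probability $\epsilon_A+3\delta\sqrt N+2e^{-N/9}$.*

The resulting requirement $\delta\sqrt N\to0$ is the analogue of the condition on topic estimation in [4, Proposition 1].

**Remark 2 (Scope of the results).** Our coverage is averaged over the perturbation, and we do not claim it at every fixed value of the weights. The worst-case lower bounds rule out a uniform guarantee with root-$N$ length. Corollary 1 uses only anchor words, so its effective sample size is proportional to $\omega$. Finally, the functional in (4) is convex but is not constructed as a transport cost. Whether further structure allows every Wasserstein distance to go beyond $K=N^{3/4}$ remains open.

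## Appendix A: Proofs for Section 3

### A.1 Proof of Theorem 1

For $0\le l<m$, put $s_l=S_{m-1-l}$, and define
$$q_0=q_*,\qquad q_{l+1}=q_l\exp(\mathbb 1\{s_l>q_l\}-\gamma).$$
On $\{L=l\}$, the pair $(\hat q,S_0)$ is a function of the chain (2). The pair $(q_l,s_l)$ is the same function of the chain shifted by $m-1-l$ steps. By the Markov property, a shift by $j$ steps changes the law of the whole chain by at most $\mathrm{TV}(\pi Q^j,\pi)\le j\epsilon$. Hence, for every Borel set $E$,
$$\Big|\mathbb P\{(\hat q,S_0)\in E\}-\frac1m\sum_{l<m}\mathbb P\{(q_l,s_l)\in E\}\Big|\le\frac{m\epsilon}2.\tag{5}$$
The recursion gives
$$\sum_{l<m}\mathbb 1\{s_l>q_l\}=\gamma m+\log(q_m/q_*).\tag{6}$$

*(a)* The sequence increases only from values below $B$, so $q_m\le eB$. Combine (5) and (6).

*(b)* The quantity $\log_+(\delta/(eq_l))$ starts at zero. It can increase only if $s_l\le q_l<\delta$, and then by at most one. Therefore
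$$\log q_m\ge\log\delta-1-\#\{l<m:s_l<\delta\}.$$
Insert this in (6) and use (5) twice.

*(c)* Let $\Psi_l=\log_+(q_l/(e\lambda))$, so that $\Psi_0=0$. If $q_l>e^2\lambda$, then
$$\Psi_{l+1}-\Psi_l=\mathbb 1\{s_l>q_l\}-\gamma\le\mathbb 1\{s_l>\lambda\}-\gamma.$$
In every case, $\Psi_l$ can increase only if $s_l>q_l>\lambda$, and then by at most one. Summing and using $\Psi_m\ge0$ gives
$$\gamma\,\#\{l<m:q_l>e^2\lambda\}\le\#\{l<m:s_l>\lambda\}.$$
Now use (5) twice. ∎

### A.2 Proof of Proposition 1

For $0\le i\le\min(j,N)$, define the hypergeometric probabilities
$$H(j,i)=\binom ji\binom{N+K-1}{N-i}\Big/\binom{N+K+j-1}{N}.$$
The first lemma is a discrete-time version of the lines-of-descent formula [8]. We include a proof.

**Lemma 1.** $Q_jQ_N=\sum_iH(j,i)\,Q_i$.

*Proof.* Represent $Y$ by $j$ independent labels drawn from $a$. Create $K+j$ cells, one for each topic and one for each label. A flat Dirichlet vector on the cells, summed by topic, has law $\mathrm{Dirichlet}(\mathbf 1+Y)$.

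Draw $N$ observations from this vector. The cell counts are uniform over the nonnegative integer vectors with sum $N$, and are independent of the labels. Counting these vectors shows that exactly $i$ label cells are occupied with probability $H(j,i)$.

Condition on the set of occupied label cells, and subtract one from each of their counts. This leaves a uniform nonnegative integer vector $u$ on $K+i$ cells, with sum $N-i$. The next state of the chain is a $\mathrm{Dirichlet}(\mathbf 1+u)$ vector summed by topic. Averaged over $u$, this Dirichlet vector is flat, because a posterior averaged over the predictive law is the prior. The $i$ surviving labels are independent draws from $a$, so the next state has law $Q_i(a,\cdot)$. ∎

**Lemma 2.** *If $\nu$ is uniform on $\{M+1,\dots,2M\}$, then $\mathrm{TV}(\nu H,\nu)\le6M/N$.*

*Proof.* Put $w_j=1/\{j(j+K-1)\}$ for $j\ge1$. For $1\le i\le N$, with $(x)_r$ the rising factorial,
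$$\frac{w_{i+r}H(i+r,i)}{w_iH(i,i)}=\frac{(i)_r\,(K+i-1)_r}{r!\,(N+K+i)_r}.$$
Gauss's summation theorem states that
$$\sum_{r\ge0}\frac{(x)_r(y)_r}{r!\,(z)_r}=\frac{\Gamma(z)\Gamma(z-x-y)}{\Gamma(z-x)\Gamma(z-y)}\qquad\text{for }x,y>0,\ z>x+y.$$
The sum of our ratios over $r\ge0$ is therefore
$$\frac{(N+K+i-1)!\,(N-i)!}{(N+K-1)!\,N!}=\frac1{H(i,i)}.$$
That is,
$$\sum_{j\ge i}w_jH(j,i)=w_i,\qquad1\le i\le N.\tag{7}$$

On $\{M+1,\dots,2M\}$, the ratio $\nu_j/w_j$ is increasing and at most $6M$. For $i$ in this set, (7) gives
$$\nu_i-(\nu H)_i\le6M\sum_{j>2M}w_jH(j,i).$$
Summing over $i$ and using (7) again,
$$\mathrm{TV}(\nu H,\nu)\le6M\sum_{j>2M}w_j\sum_{i\le2M}H(j,i)=6M\Big(\sum_{j>2M}w_j-\sum_{i=2M+1}^Nw_i\Big)=6M\sum_{j>N}w_j\le\frac{6M}N.\quad∎$$

By Lemma 1, the laws $\pi$ and $\pi Q$ are mixtures of the same measures $Q_j(a,\cdot)\otimes Q_{j'}(a',\cdot)$, with weights $\nu^{\otimes2}$ and $(\nu H)^{\otimes2}$. Proposition 1 follows from Lemma 2. ∎

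## Appendix B: Proofs for Section 4

### B.1 Proof of Proposition 2

By convexity the remainder is nonnegative, and its mean is $\mathbb E[F(\hat\theta)-F(\theta_0)]$. Since $\|\mathbb E[\theta_1\mid X_0]-\hat\theta\|_1\le4K/N$, Jensen's inequality gives
$$\mathbb EF(\hat\theta)\le\mathbb EF(\theta_1)+4K/N.$$
The oscillation of $F$ is at most $4$, so Proposition 1 gives $\mathbb EF(\theta_1)\le\mathbb EF(\theta_0)+48M/N$. This proves the first claim.

For the second, $F=\frac12\sum_k|\alpha_k-\alpha_k'|$, and each summand has nonnegative conditional bias. With probability at least $c$ we have $Y_k=0$, in which case $\alpha_k\sim\mathrm{Beta}(1,K+J-1)$. Thus $\alpha_k$ and $\alpha_k'$ have densities at least $cK$ on $[1/(4K),1/(2K)]$.

On this interval, the second and fourth binomial moments give
$$\mathbb E\big[|\hat\alpha_k-\alpha_k|\ \big|\ \theta_0\big]\ge4c_1/\sqrt{KN}$$
for an absolute constant $c_1\le1/4$. With probability at least $c\sqrt{K/N}$, both weights lie in the interval and $|\alpha_k-\alpha_k'|\le c_1/\sqrt{KN}$. On that event, the conditional bias of $|\hat\alpha_k-\hat\alpha_k'|$ is at least $2c_1/\sqrt{KN}$. Summing over $k$ proves the claim. ∎

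### B.2 Lemmas used in the proof of Theorem 2

For $w\in\mathbb C^K$, write $|w|^2=(|w_k|^2)_{k\le K}$, and let $\|w\|$ be the Euclidean norm. Orthogonality refers to the complex inner product. For unit vectors, the Cauchy–Schwarz inequality gives
$$\big\||w|^2-|\tilde w|^2\big\|_1\le2\|w-\tilde w\|.\tag{8}$$
The next lemma identifies $Q_j$ as the image of the classical Berezin kernel.

**Lemma 3.** *Let $z$ be a unit vector with $|z|^2=a$. Let $s\sim\mathrm{Beta}(K-1,j+1)$, and let $\zeta$ be an independent uniform unit vector in $z^\perp$. Then $|\sqrt{1-s}\,z+\sqrt s\,\zeta|^2$ has law $Q_j(a,\cdot)$.*

*Proof.* Let $w$ be uniform on the unit sphere. Then $b=|w|^2$ is flat Dirichlet, and the phases of the coordinates are independent, uniform and independent of $b$. Averaging over the phases,
$$\mathbb E\big[|\langle z,w\rangle|^{2j}\ \big|\ b\big]=\sum_{|y|=j}\binom jy^2a^yb^y.$$
This is proportional to the density of $Q_j(a,\cdot)$ with respect to the flat law. Tilting the uniform law by $|\langle z,w\rangle|^{2j}$ therefore gives $|w|^2\sim Q_j(a,\cdot)$.

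Up to a global phase, a uniform $w$ has the stated form with $s\sim\mathrm{Beta}(K-1,1)$. The tilt multiplies the density of $s$ by $(1-s)^j$. ∎

Together with (8), this gives $\mathbb E\|\alpha-a\|_1\le2\sqrt{2\,\mathbb Es}\le3\sigma$, as claimed in Section 2.2. The next lemma is the interpolation argument of Maurey and Pisier [19].

**Lemma 4.** *Let $(\eta,e)$ be a uniform orthonormal pair in $z^\perp$, and let $f$ be $\ell$-Lipschitz on the unit sphere of $z^\perp$. For $\phi\ge0$,*
$$\mathbb E|f(\eta\cos\phi+e\sin\phi)-f(\eta)|\le\frac{\ell\phi}{\sqrt{2(K-2)}}.$$

*Proof.* By extension and mollification, we may assume that $f$ is smooth. Put $\eta(t)=\eta\cos t+e\sin t$. For each $t$, the pair $(\eta(t),\dot\eta(t))$ is again uniform. Given $\eta(t)$, the vector $\dot\eta(t)$ is thus uniform on the unit sphere of a real space of dimension $2(K-2)$. Hence $\mathbb E|\frac d{dt}f(\eta(t))|\le\ell/\sqrt{2(K-2)}$. Integrate over $[0,\phi]$. ∎

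Write $D=F(\theta_0)-2F(\theta_1)+F(\theta_2)$, and let $D_-$ be its negative part.

**Lemma 5.** *Let $F\in\mathcal F$, and start the chain from $Q_j(a,\cdot)\otimes Q_{j'}(a',\cdot)$, where $0\le j,j'\le2M$. Then*
$$\mathbb E|F(\theta_1)-F(\theta_0)|\le C\Big(\frac1{\sqrt N}+\frac K{\sigma N}\Big),\qquad\mathbb ED_-\le Cr_N.$$

*Proof.* We describe the construction for one document, and carry it out independently for the other.

*Step 1: lifting.* Fix $z$ with $|z|^2=a$. Let
$$w_0=z\cos\rho_0+e_0\sin\rho_0,$$
where $\rho_0\in(0,\pi/2)$ satisfies $\sin^2\rho_0\sim\mathrm{Beta}(K-1,j+1)$, and $e_0$ is an independent uniform unit vector in $z^\perp$. For $r=1,2$, let
$$w_r=\sqrt{1-t_r}\,w_{r-1}+\sqrt{t_r}\,\zeta_r.$$
Given the past, $t_r\sim\mathrm{Beta}(K-1,N+1)$, and $\zeta_r$ is an independent uniform unit vector in $w_{r-1}^\perp$. By Lemma 3, $(|w_r|^2)_{r\le2}$ has the law of the chain.

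*Step 2: deterministic, orthogonal increments.* Apply the Gram–Schmidt process to $(z,e_0,\zeta_1,\zeta_2)$ to obtain $(z,e_0,e_1,e_2)$. The construction is invariant under unitary maps fixing $z$. Hence $(e_0,e_1,e_2)$ is a uniform orthonormal triple in $z^\perp$, independent of $\rho_0$.

The projection of $\zeta_r$ onto $\mathrm{span}(z,e_0,\dots,e_{r-1})$ has expected squared norm $r/(K-1)$. Therefore $\mathbb E\|\zeta_r-e_r\|^2\le4/(K-1)$.

Put $h=\mathbb Et_r=(K-1)/(N+K)$. Since $\mathrm{Var}(t_r)\le h(1-h)/N$, both $\sqrt{t_r}-\sqrt h$ and $\sqrt{1-t_r}-\sqrt{1-h}$ have second moment at most $1/N$. Define
$$\bar w_0=w_0,\qquad\bar w_r=\sqrt{1-h}\,\bar w_{r-1}+\sqrt h\,e_r.$$
The preceding bounds give $\mathbb E\|w_r-\bar w_r\|\le4r/\sqrt N$.

*Step 3: removing the rotations.* Write $\bar w_r=z\cos\rho_r+\eta_r\sin\rho_r$, with $\eta_0=e_0$. For $r=1,2$,
$$\rho_r=\Phi(\rho_{r-1}),\qquad\Phi(\rho)=\arccos(\sqrt{1-h}\cos\rho),$$
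$$\eta_r=\eta_{r-1}\cos\phi_r+e_r\sin\phi_r,\qquad\sin\phi_r=\sqrt h/\sin\rho_r,$$
where $\phi_r\in[0,\pi/2]$. Given $\rho_0$, each $(\eta_{r-1},e_r)$ is a uniform orthonormal pair.

We now replace $\eta_0$ in $\bar w_0$, and $\eta_2$ in $\bar w_2$, by $\eta_1$. By (8), with the other document held fixed, $F$ is $(2\sin\rho_r)$-Lipschitz in the direction $\eta_r$. Moreover, $\phi_1\sin\rho_0$ and $\phi_2\sin\rho_2$ are at most $\frac\pi2\sqrt h$. By Lemma 4, each replacement changes $F$ by at most $C\sqrt{h/K}\le C/\sqrt N$ in $L^1$.

Set $u(\rho)=|z\cos\rho+\eta_1\sin\rho|^2$. Let $U_r\in\Delta_K^2$ consist of $u(\rho_r)$ and its counterpart for the second document. Making the replacements one document at a time, we obtain
$$\mathbb E|F(\theta_r)-F(U_r)|\le C/\sqrt N,\qquad r=0,1,2.\tag{9}$$

*Step 4: the outward motion.* Differentiation gives $\Phi'\ge0$ and $(\Phi')^2=1-h/\sin^2\Phi$. Therefore
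$$0\le1-\Phi'(\rho)\le h/\sin^2\rho.$$
Since $\Phi(\pi/2)=\pi/2$, integration gives $0\le\Phi(\rho)-\rho\le h/\sin\rho$. Also,
$$|\rho_0-2\rho_1+\rho_2|=\int_{\rho_0}^{\rho_1}(1-\Phi')\le\frac{h^2}{\sin^3\rho_0}.$$
The curve $u$ satisfies $\|\dot u\|_1\le2$ and $\|\ddot u\|_1\le4$. Taylor's formula at $\rho_1$ yields
$$\|u(\rho_1)-u(\rho_0)\|_1\le\frac{2h}{\sin\rho_0},\qquad\|u(\rho_0)-2u(\rho_1)+u(\rho_2)\|_1\le\frac{6h^2}{\sin^3\rho_0}.\tag{10}$$
Because $K\ge4$ and $j\le2M$,
$$\mathbb E\sin^{-4}\rho_0=\frac{(K+j-1)(K+j-2)}{(K-2)(K-3)}\le72\,\sigma^{-4}.\tag{11}$$

The first claim follows from (9)–(11). For the second, convexity and the Lipschitz property give
$$F(U_0)-2F(U_1)+F(U_2)\ge2F\Big(\frac{U_0+U_2}2\Big)-2F(U_1)\ge-\|U_0-2U_1+U_2\|_1.$$
Apply (9)–(11) again. ∎

### B.3 Proof of Theorem 2

Let $\beta(j,j')$ be the mean of $F(\theta_1)-F(\theta_0)$ for the starting law in Lemma 5. In the Smoothed Regime, Lemma 1 and the Markov property give
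$$\mathbb ED=\sum_{j,j'}\big\{(\nu H)^{\otimes2}-\nu^{\otimes2}\big\}(j,j')\,\beta(j,j').$$
Both mixing laws are supported on $\{0,\dots,2M\}^2$, and $M/N=K/(\sigma^2N)\le1/2$. Lemmas 2 and 5 therefore yield
$$|\mathbb ED|\le C\,\frac MN\Big(\frac1{\sqrt N}+\frac K{\sigma N}\Big)\le Cr_N.$$
Using Lemma 5 once more,
$$\mathbb E|\hat F-F(\theta_0)|=\mathbb E|D|=\mathbb ED+2\,\mathbb ED_-\le Cr_N.\quad∎$$

### B.4 Proof of Theorem 3

In this proof, constants may depend on $\Lambda$. The upper bound is Theorem 2. Our functionals depend only on $\alpha$, so we fix $a'$ and treat the second sample as independent randomization.

For the term $N^{-1/2}$, take $F=\sum_{k\le K/2}\alpha_k$. Given $Y$, this is a Beta variable with both parameters comparable to $K$, so $\mathbb E[F(1-F)]\ge c$. Hence, with probability at least $c$, each of the two groups of topics receives at least $cN$ observations. On this event, the posterior of $F$ given $Y$ and the data is a Beta law with both parameters comparable to $N$. Its density is at most $C\sqrt N$, so every estimator has risk at least $c/\sqrt N$.

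It remains to prove (4), since $K^2/N^2\le\sqrt{C_0/N}$ when $K^4<C_0N^3$. Put $h=K/N$ and $\mu=2/h$, and let $\mathcal L=[2.5M/K,\ 3.5M/K]$.

**Step 1: a binary channel.** For $\lambda\in\mathcal L$ and a fair bit $v$, draw in succession
$$y\sim\mathrm{Poisson}(\lambda v),\qquad x\sim\mathrm{Gamma}(1+y),\qquad Z\sim\mathrm{Poisson}(\mu x).$$
Given $v$, the density of $x$ is $p_v(x)=\exp\{-x+v\,\ell_\lambda(x)\}$, where
$$\ell_\lambda(x)=-\lambda+\psi(\lambda x),\qquad\psi(u)=\log\sum_{y\ge0}\frac{u^y}{y!^2}=\sum_{i\ge1}\log\Big(1+\frac{4u}{j_{0,i}^2}\Big).$$
The last equality is the product formula for the Bessel function $J_0$, whose positive zeros are the $j_{0,i}$. Thus $\psi$ is concave and $0<\psi'\le\psi'(0)=1$.

Define the information densities
$$\iota(v,x)=\log\{2\,\mathbb P(v\mid x)\},\qquad\jmath(v,Z)=\log\{2\,\mathbb P(v\mid Z)\}.$$
Their second moments are bounded by an absolute constant. Their means are the mutual informations $I_x(\lambda)$ and $I_Z(\lambda)$. Since $|\partial_\lambda\ell_\lambda(x)|\le1+x$, differentiation under the integral shows that $I_x$ is $C$-Lipschitz on $\mathcal L$.

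Let $f(x)=\mathbb P(v=1\mid x)$, so that $f'\ge c$ on $[1,3]$. Pinsker's inequality gives
$$I_x-I_Z\ge2\,\mathbb E\big(f(x)-\mathbb E[f(x)\mid Z]\big)^2.$$
For each integer $t\in[1.5\mu,2.5\mu]$, Stirling's formula bounds the joint density of $(x,Z)$ below by $c\mu^{-1/2}$ on the set $\{Z=t,\ |x-t/\mu|\le\mu^{-1/2}\}$. Each such $t$ therefore contributes at least $c\mu^{-2}$ to the expectation. Consequently, for a constant $c_0>0$,
$$I_x(\lambda)-I_Z(\lambda)\ge4g\quad\text{on }\mathcal L,\qquad g:=c_0h.\tag{12}$$

**Step 2: the functional.** Let $\kappa\in(0,1)$ be a small constant, to be fixed before $C_0$. Divide $\mathcal L$ into $n_0=\lceil1/(\kappa h)\rceil$ equal intervals $\mathcal L_b$, with left endpoints $\lambda_b$. Choose $n_0$ disjoint blocks $\mathcal K_b\subset\{1,\dots,K\}$, each of size $k=\lfloor K/n_0\rfloor$. For large $C_0$ we have $k\ge\kappa hK/4$, and so
$$\varepsilon_0:=\frac1{kh^2}\le\frac{4N^3}{\kappa K^4}\le\frac4{\kappa C_0}.$$
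Call an event *rare* if its probability is $O(\varepsilon_0)$, with a constant depending only on $\Lambda$ and $\kappa$.

Set $R_b=I_x(\lambda_b)-2g$. For small $\kappa$, (12) gives
$$I_Z(\lambda)+g\le R_b\le I_x(\lambda)-g\qquad\text{for }\lambda\in\mathcal L_b.\tag{13}$$
Independently for each $b$, let the codebook $\mathcal C_b$ be a list of $\lceil e^{kR_b}\rceil$ independent uniform words in $\{0,1\}^{\mathcal K_b}$. On $\mathbb R_+^K$ define
$$G_b(x)=\max_{\tilde v\in\mathcal C_b}\sum_{i\in\mathcal K_b}(\tilde v_i-1)\,\ell_{\lambda_b}(x_i),\qquad F(\alpha)=\frac1{C_1K}\sum_bG_b\big((1+\lambda_b/2)K\alpha\big).$$
Each $\ell_{\lambda_b}$ is concave and $\lambda_b$-Lipschitz, and the blocks are disjoint. With $C_1=3.5\Lambda(1+1.75\Lambda)$, we therefore have $F\in\mathcal F$ for every realization of the codebooks.

**Step 3: an auxiliary experiment.** For each block, toss a fair coin $V_b$. If $V_b=1$, let the bits $(v_i)_{i\in\mathcal K_b}$ be a uniformly chosen entry of $\mathcal C_b$. All remaining bits are independent and fair. Independently, draw $\lambda$ uniformly from $\mathcal L$, and pass each bit through the channel of Step 1. Put
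$$a=v/\|v\|_1,\qquad J=\sum_iy_i,\qquad\Sigma=\sum_ix_i,\qquad\alpha=x/\Sigma,$$
with $a$ arbitrary if $v=0$. Given the codebooks, $v$, $\lambda$ and $J$, the vector $\alpha$ has law $Q_J(a,\cdot)$. After averaging over the codebooks, the triples $(v_i,x_i,Z_i)$ are independent and identically distributed given $\lambda$ and the coins.

Take an infinite independent sequence of draws from $\alpha$. Realize $Z$ as the counts of the first $\mathrm{Poisson}(\mu\Sigma)$ draws, and the data $X$ as the counts of the first $N$. Outside the rare event $\sum_iZ_i<N$, the data are a random subsample of $Z$.

Outside another rare event, $0.48K\le\|v\|_1\le0.52K$ and $M<J\le2M$. Given such a $v$, the variable $J$ is Poisson with a mean that is uniform on an interval of length at least $0.48M$. Each value of $J$ thus has conditional probability at most $3/M$.

Put $\Delta=gk/(8C_1K)$, so that $\Delta\ge cK^2/N^2$. Suppose, for a contradiction, that for every realization of the codebooks some estimator $T$ satisfies $\sup_a\mathbb P_{a,a'}(|T-F|\ge\Delta)<1/7$. In the auxiliary experiment we then have
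$$\mathbb P(|T-F(\alpha)|\ge\Delta)\le3/7+O(\varepsilon_0).\tag{14}$$

**Step 4: the value of $F$ reveals a coin.** Condition on $\lambda$, and let $b$ be the index with $\lambda\in\mathcal L_b$. Define
$$\hat\Sigma=\sum_{i\notin\mathcal K_b}x_i+k(1+\lambda/2),\qquad\Gamma=\max_{\tilde v\in\mathcal C_b}\sum_{i\in\mathcal K_b}\iota(\tilde v_i,x_i).$$
Note that $-\lambda\le\iota(1,x)\le\log2$. By Chebyshev's inequality, outside a rare event,
$$|\Sigma-\hat\Sigma|\le\kappa hk,\qquad|\hat\Sigma-K(1+\lambda/2)|\le\kappa hK,\qquad\Big|\sum_{i\in\mathcal K_b}\iota(1,x_i)-k\,\mathbb E\iota(1,x)\Big|\le\kappa hk.$$

When these bounds hold, we make three observations, with constants that do not depend on $\kappa$.

- Replacing $\alpha$ by $x/\hat\Sigma$ changes $C_1KF$ by at most $C\kappa hk$.
- The ratio $r=(1+\lambda_b/2)K/\hat\Sigma$ satisfies $|r-1|\le C\kappa h$. Hence $|\ell_{\lambda_b}(rx_i)-\ell_\lambda(x_i)|\le C\kappa h(1+x_i)$, and these errors sum to at most $C\kappa hk$ over $\mathcal K_b$.
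- We have $(\tilde v_i-1)\ell_\lambda(x_i)=\iota(\tilde v_i,x_i)-\iota(1,x_i)$.

Together they show that, for small enough $\kappa$,
$$|C_1KF(\alpha)-\Gamma-\Xi|\le C\kappa hk\le gk/8,\tag{15}$$
where
$$\Xi=\sum_{b'\ne b}G_{b'}\big((1+\lambda_{b'}/2)Kx/\hat\Sigma\big)-k\,\mathbb E\iota(1,x).$$
The variable $\Xi$ depends only on $\lambda$, the codebooks and $(x_i)_{i\notin\mathcal K_b}$.

If $V_b=1$, the true word belongs to $\mathcal C_b$. By (13) and Chebyshev's inequality, $\Gamma\ge kR_b+3gk/4$ outside a rare event.

If $V_b=0$, the codebook $\mathcal C_b$ is independent of $x$, and $\exp\sum_i\iota(\tilde v_i,x_i)$ has mean one for each of its entries. Markov's inequality gives $\Gamma\le kR_b+gk/4$, except with probability at most $2e^{-gk/4}=O(\varepsilon_0)$.

By (14) and (15), the test $\mathbb 1\{C_1KT-\Xi>kR_b+gk/2\}$ therefore recovers $V_b$ with error probability at most $3/7+O(\varepsilon_0)$, averaged over $\lambda$. Outside a rare event, this test is a randomized function of $\lambda$, the codebooks, $Z$ and $(x_i)_{i\notin\mathcal K_b}$.

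**Step 5: the data do not reveal that coin.** Given $\lambda$ and the codebooks, the variables outside $\mathcal K_b$ are independent of $V_b$ and $(Z_i)_{i\in\mathcal K_b}$. The likelihood ratio of $V_b=1$ against $V_b=0$ is thus
$$\mathsf L=\frac1{|\mathcal C_b|}\sum_{\tilde v\in\mathcal C_b}\exp\sum_{i\in\mathcal K_b}\jmath(\tilde v_i,Z_i).$$

We use the soft-covering argument [11]. Let $\mathbb E_0$ denote expectation given $V_b=0$. Split $\mathsf L$ according to whether the exponent exceeds $t=kR_b-gk/2$.

The terms above $t$ have total $\mathbb E_0$-mean $\mathbb P\{\sum_{i\in\mathcal K_b}\jmath(v_i,Z_i)>t\}$. This is $O(\varepsilon_0)$, by (13) and Chebyshev's inequality. Given $Z$, the remaining part has variance at most $e^t/|\mathcal C_b|\le e^{-gk/2}$. Since $\mathbb E_0[\mathsf L\mid Z]=1$, it follows that
$$\mathbb E_0|\mathsf L-1|=O(\varepsilon_0).$$

Every test of $V_b$ based on these variables therefore has error probability at least $1/2-O(\varepsilon_0)$. For large $C_0$ this contradicts Step 4, and (4) follows. ∎

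## Appendix C: Proofs for Section 5

### C.1 Proof of Theorem 4

The scores are at most $B=8$, and Proposition 1 allows $\epsilon=12M/N$, so that $m\epsilon\le C\eta_N$. Part (a) is Theorem 1(a).

Part (b) is trivial for $t<e^2$, once $C\ge e^2$. Otherwise apply Theorem 1(c) with $\lambda=e^{-2}t\,r_N\ge q_*$. Theorem 2 and Markov's inequality give $\mathbb P(S_0>\lambda)\le C/t$. ∎

### C.2 Proof of Corollary 1

Condition on estimates that satisfy the stated bounds. Each word of the first document is kept with label $k$ with probability $\hat\omega\,\alpha_k\omega_k/\hat\omega_k$. The total probability of keeping a word is at least $0.8\,\omega$. By Chernoff's bound, fewer than $N$ words are kept with probability at most $e^{-N/9}$.

Given the weights and the number kept, the labels are independent with a common law $\tilde\alpha$ satisfying $|\tilde\alpha_k/\alpha_k-1|\le3\delta$. Each label thus has Kullback–Leibler divergence at most $9\delta^2$ from $\alpha$. The same holds for the second document. By Pinsker's inequality, the joint law of the weights and the recorded labels is within $3\delta\sqrt N+2e^{-N/9}$, in total variation, of their law under (1).

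Finally, $|W(\alpha,\alpha';\hat d)-W(\alpha,\alpha';d)|\le\delta\le N^{-1/2}$. Apply Theorem 4 to $F=W(\cdot,\cdot;\hat d)$. ∎
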